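# The Morse index and nullity of all minimal isoparametric hypersurfaces with four principal curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n\subset S^{n+1}$ be a minimal isoparametric hypersurface with four distinct principal curvatures. We prove that its Morse index is $(n+2)(n+3)(n+7)/6$ if $n\ge 8$, and is $49$ or $92$ if $n=4$ or $6$. We also prove that every Jacobi field on $M$ comes from a rotation. For the Clifford families, most of which are inhomogeneous, we separate variables using pluriharmonic polynomials on a representation of a Euclidean Jordan algebra of rank two.

## 1. Introduction

A hypersurface $M^n\subset S^{n+1}$ is isoparametric if its principal curvatures are constant. By Münzner [Mü], the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$. If $M$ is closed and minimal, its Jacobi operator is $J=-\Delta_M-gn$. The index is the number of negative eigenvalues of $J$, and the nullity is $\dim\ker J$.

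**Previous results.** The index and nullity were computed by Simons [Si] for $g=1,2$ and by Solomon [So1] for $g=3$. For $g=4$, Solomon [So2] found part of the spectrum, and Tang and Yan [TY] proved that $\lambda_1=n$. Ball, Madnick and Semmelmann [BMS] record the computation of the index and nullity for $g=4,6$ as an open problem. Using computer algebra, they treat two homogeneous examples with $g=4$, of multiplicities $(1,1)$ and $(2,2)$. These are still the only cases listed in the 2026 paper [RS].

We solve the problem for $g=4$.

**Theorem.** *Let $M^n\subset S^{n+1}$ be a closed connected minimal isoparametric hypersurface with $g=4$, so that $n\geq 4$ is even.*

1. *The index of $M$ is $49$ if $n=4$, is $92$ if $n=6$, and is*
$$\frac{(n+2)(n+3)(n+7)}{6}\qquad\text{if } n\ge 8 .$$
2. *Every Jacobi field is a Killing function $\langle Zx,\nu\rangle$ with $Z\in\mathfrak{so}(n+2)$, where $\nu$ is the unit normal. Hence the nullity is $\binom{n+2}{2}-\dim G$, where $G\subset O(n+2)$ is the symmetry group of $M$.*

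For a Clifford system $P_0,\dots,P_m$ whose multiplicities satisfy $m=m_1\le m_2$, the group $G$ normalizes the span of the $P_i$ [FKM, 4.6]. So $\dim G$ is $\binom{m+1}2$ plus the dimension of the centralizer of the $P_i$ in $O(n+2)$.

By part 2, the cone over $M$ satisfies the integrability hypothesis of Allard and Almgren [AA]. Also, every closed minimal hypersurface sufficiently $C^{2,\alpha}$-close to $M$ is congruent to $M$. Indeed, by the implicit function theorem these hypersurfaces lie in a manifold of dimension $\dim\ker J$, and the rotations of $M$ fill it.

For $n=4$, the arXiv version of [BMS] states the index $39$. That count contains only $11$ even eigenfunctions, whereas $J$ is negative definite on the $21$-dimensional space of quadratic forms (Lemma 1(a)). Our odd count and nullity for $n=4$ agree with theirs, as do our values $275$ and $35$ for $(2,2)$. We do not treat $g=6$.

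**Method.** Clerc [Cl], extending Ibukiyama [Ib] and Kashiwara–Vergne [KV], constructs covariant differential operators from pluriharmonic polynomials on a representation of a Euclidean Jordan algebra. These polynomials stay harmonic under the action of the algebra, so Hecke's identity applies to them for every Gaussian attached to the symmetric cone. In rank two the representations are Clifford modules. We use these facts to split $-\Delta_M$ into operators on a round sphere, one for each pluriharmonic degree. We combine this with a weighted form of the comparison method of Muto [Mu] and Tang–Yan [TY], and with the classical Temple–Lehmann method for lower bounds on eigenvalues.

## 2. Preliminaries

We use standard facts from [Mü, FKM]. Put $N=n+2$. The multiplicities $m_1,m_2$ satisfy $n=2(m_1+m_2)$. There is a quartic form $F$ whose level sets $M_\theta=\{F=\cos4\theta\}\cap S^{n+1}$, $0<\theta<\pi/4$, are the hypersurfaces parallel to $M$. The focal manifolds $M_+=M_0$ and $M_-=M_{\pi/4}$ are connected and minimal, of codimensions $m_1+1$ and $m_2+1$. We have $M=M_{\theta_0}$, where $s=\sin2\theta_0$ and $c=\cos2\theta_0$ satisfy
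$$s^2=2m_1/n,\qquad c^2=2m_2/n .$$
Put $\tau=s^2/c^2=m_1/m_2$ and $L=-\Delta_M$, so that $J=L-4n$.

For $x\in M$ let $\gamma_x(\theta)=\cos(\theta-\theta_0)x+\sin(\theta-\theta_0)\nu(x)$, oriented so that $F(\gamma_x(\theta))=\cos4\theta$. This identifies each $M_\theta$ with $M$. Up to a constant, the volume element of the sphere is $\Omega\,d\theta\,dM$ with $\Omega=\sin^{m_1}2\theta\,\cos^{m_2}2\theta$.

For $0\le j\le3$, the fibres of $x\mapsto\gamma_x(-j\pi/4)$ are the curvature spheres, which are totally geodesic in $M$. Let $L_j\ge0$ be the Laplacian along them, normalized to radius one. Then
$$-\Delta_{M_\theta}=\frac{2L_0}{1-\cos2\theta}+\frac{2L_1}{1+\sin2\theta}+\frac{2L_2}{1+\cos2\theta}+\frac{2L_3}{1-\sin2\theta}.\tag{1}$$

For a function $h$ on the sphere, define $h_\theta(x)=h(\gamma_x(\theta))$ on $M$. Primes denote $\theta$-derivatives, and inner products of functions are taken in $L^2(M)$. Let $\mathcal Y_d$ be the space of spherical harmonics of degree $d$. Since $M$ is minimal,
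$$Lh=d(d+n)h+h''\quad\text{on }M\qquad(h\in\mathcal Y_d).\tag{2}$$

Let $W$ be the dihedral group generated by $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi/2$. For $\sigma\in W$, the diffeomorphism $T_\sigma(x)=\gamma_x(\sigma\theta_0)$ of $M$ has constant Jacobian, so it preserves volume. It satisfies $h_\theta\circ T_\sigma=h_{\sigma\theta}$.

In particular, the mean of $h_\theta$ is a $W$-invariant function of $\theta$. For $h\in\mathcal Y_2$ it is constant, hence zero. For $h\in \mathcal Y_4$ it is $a+b\cos4\theta$, with one linear relation between $a$ and $b$.

The operator $J$ preserves parity under $x\mapsto -x$, so we count even and odd eigenfunctions separately.

By the classification, completed in [CCJ, Im, Ch], either $M$ is of Clifford (OT–FKM) type, or it is one of two homogeneous hypersurfaces, with multiplicities $(2,2)$ and $(4,5)$.

## 3. Three general estimates

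**Lemma 1.** *(a) $J$ has at least $\binom{N+1}2$ negative eigenvalues on even functions.*

*(b) If $n\ge10$ or $(m_1,m_2)=(2,2)$, then $J$ has at least $\binom{N+2}3$ negative eigenvalues on odd functions.*

*Proof.* (a) For $h\in\mathcal Y_2$ write $h_\theta=a_0+a_1\cos2\theta+a_2\sin2\theta$. The $a_i$ transform by distinct characters of $W$, so they are orthogonal. Hence $h|_M\ne0$ if $h\neq0$, and (2) gives $\langle Jh,h\rangle\le(4-2n)\|h\|^2$. These functions are orthogonal to the constants, which give one more negative eigenvalue.

(b) The functions $\ell=\langle v,x\rangle$ and $\ell'=\langle v,\nu\rangle$ satisfy $L\ell=n\ell$ and $L\ell'=3n\ell'$. As $\ell'=\ell_{\theta_0+\pi/2}$, they span a space of dimension $2N$. For $h\in\mathcal Y_3$, $W$-invariance gives
$$\langle h_\theta,\ell_\varphi\rangle=a\cos(\theta-\varphi)+b\cos(3\theta+\varphi).$$
Since $h\perp\ell$ on the sphere, $b=0$ implies $a=0$. So a subspace of codimension at most $N$ in $\mathcal Y_3$ is orthogonal on $M$ to all $\ell$ and $\ell'$. It therefore suffices to prove $\langle Jh,h\rangle<0$ for $0\ne h\in\mathcal Y_3$.

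Split $h_\theta=h^{(1)}_\theta+h^{(3)}_\theta$ by frequency in $\theta$. By $W$-invariance, $X=\|h^{(3)}_\theta\|^2$ and $Y=\|h^{(1)}_\theta\|^2$ are constant, and $\langle h^{(1)}_\theta,h^{(3)}_\theta\rangle=Z\cos4\theta$ with $Z^2\le XY$. By (2),
$$-\langle Jh,h\rangle=nX+(n-8)Y+2(n-4)Z\cos4\theta_0 .$$
This is positive if $n(n-8)>(n-4)^2\cos^24\theta_0$, that is, if $m_1m_2(n-4)^2>n^2$. That holds for $n\ge10$, since then $m_1m_2\ge4$.

For $(2,2)$ the right side is $8X$. If $X=0$, then $h(x+i\nu(x))=0$ for all $x\in M$. The Gauss map $x\mapsto[x+i\nu]$ is a Lagrangian immersion into the complex quadric, so $h$ vanishes on the quadric. As $h$ is harmonic, $h=0$. ∎

Put $\psi=(\sin2\theta\cos2\theta)^{1/2}$. Let $\mathcal V\subset L^2(M)$ be a closed subspace spanned by eigenfunctions. Let $\operatorname{rk}_d\mathcal V$ be the dimension of the space of functionals
$$f\mapsto\int_0^{\pi/4}\langle f,h_\theta\rangle\,\psi\,\Omega\,d\theta\qquad(f\in\mathcal V),$$
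where $h$ ranges over polynomials of degree at most $d$.

**Lemma 2.** *(a) $J$ has at most $\operatorname{rk}_4\mathcal V$ nonpositive eigenvalues on $\mathcal V$.*

*(b) Suppose that $\min(m_1,m_2)\ge3$, or that $(m_1,m_2)$ is $(2,2)$, $(2,3)$ or $(2,5)$. Then there is $\delta$ with $\delta s^2>8$ and $\delta c^2>8$ such that $J$ has at most $\operatorname{rk}_5\mathcal V$ eigenvalues less than $\delta$ on $\mathcal V$.*

*Proof.* Assume $m_1\le m_2$ and put $\Sigma=n/2$. Let $\mathbb E$ denote the mean over $\theta$ with weight $\psi^2\Omega$. Beta integrals give
$$\mathbb E[\sin^{-2}2\theta]=\frac{n+4}{2m_1},\qquad \mathbb E[\cos^{-2}2\theta]=\frac{n+4}{2m_2}.$$
Also $(\psi'/\psi)^2=\sin^{-2}2\theta+\cos^{-2}2\theta-4$.

The coefficients of $L_0,L_2$ in (1) equal $\frac n{m_1}(1\pm c)$ at $\theta_0$. Their means are $\frac{n+4}{m_1}(1\pm\bar c)$, where $\bar c=I_{m_2+2}/I_{m_2+1}$ and $I_q=\int_0^{\pi/2}\sin^{m_1-1}t\,\cos^qt\,dt$. Log-convexity of $I_q$ gives
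$$c^2\le\frac{m_2+1}{\Sigma+1}\le\bar c^{\,2}\le\frac{m_2+2}{\Sigma+2}.$$
The coefficients of $L_1,L_3$ are treated symmetrically. So the mean of (1) is at most $\Gamma\frac{n+4}nL$, where $\Gamma=\max(\Gamma_1,\Gamma_2)$ and
$$\Gamma_i=\frac{1+\hat t_i}{1+t_i},\qquad t_i=\sqrt{\frac{m_i}\Sigma},\qquad \hat t_i=\sqrt{\frac{m_i+2}{\Sigma+2}}.$$

For smooth $f$, the function $\psi f$ lies in $H^1(S^{n+1})$. If it is orthogonal to all polynomials of degree less than $d$, its Rayleigh quotient is at least $d(d+n)$. This yields
$$\langle Lf,f\rangle\ge\frac{n\eta_d}{\Gamma}\|f\|^2,\qquad \eta_d=d+\frac{(d-2)^2}{n+4}-\frac1{2m_1}-\frac1{2m_2}.$$
By min-max, it suffices to prove $\eta_5>4\Gamma$ for (a), and $\eta_6>(4+4/m_1)\Gamma$ for (b). Note that
$$\Gamma_i-1=\frac{2(1-t_i)}{(\Sigma+2)(\hat t_i+t_i)}\le\frac{t_i(1-t_i)}{m_i}\le\frac1{4m_i}.\tag{3}$$

Since $9/(n+4)>1/(2m_2)$, we get
$$\frac{\eta_5}\Gamma>\frac{20m_1-2}{4m_1+1},\qquad\frac{\eta_6}\Gamma>\frac{24m_1-2}{4m_1+1}.$$
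This proves (a) for $m_1\ge2$ and (b) for $m_1\ge3$. In the three other cases of (b), direct evaluation gives $\Gamma<1.087$ and $\eta_6>6.53>6\Gamma$.

It remains to prove (a) for $m_1=1$. Here $\eta_5-4=\frac12+\frac9{2\Sigma+4}-\frac1{2\Sigma-2}$. For $\Sigma=2$ this is $9/8>4(\Gamma-1)$. For $\Sigma\ge3$ it exceeds
$$\tfrac12+\tfrac32t_1^2\ \ge\ \max\{\tfrac12,\ 3t_1(1-t_1)\}.$$
By (3), $4(\Gamma_2-1)\le\frac12$. Since $(\Sigma+2)(\hat t_1+t_1)\ge(1+\sqrt3)/t_1$, we also have $4(\Gamma_1-1)\le3t_1(1-t_1)$. ∎

The space of odd functions has $\operatorname{rk}_4\le\dim\mathcal Y_1+\dim\mathcal Y_3=\binom{N+2}3$. Lemmas 1 and 2 therefore give:

**Corollary 3.** *If $n\ge10$ or $(m_1,m_2)=(2,2)$, the odd index is $\binom{N+2}3$ and there is no nonzero odd Jacobi field.*

For $h\in\mathcal Y_4$ write
$$h_\theta=f_+\cos^22\theta+f_-\sin^22\theta+g_+\cos2\theta+g_-\sin2\theta+\chi\sin2\theta\cos2\theta.\tag{4}$$
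The functions $f_\pm$ are $W$-invariant, while $g_+,g_-,\chi$ transform by the three nontrivial characters. The function $h_\pm=f_\pm+g_\pm$ is the pullback of $h|_{M_\pm}$. Put $\Lambda_\pm=\langle-\Delta_{M_\pm}h_\pm,h_\pm\rangle$.

**Lemma 4.** *Assume the hypothesis of Lemma 2(b). Let $U\subset\mathcal Y_4$ be a subspace with $U|_M\subset\mathcal V$, and let $U_0=\{h\in U:h_+=h_-=0\}$. Assume that one of the following holds throughout $U$:*

- *(i) $c^2\ge\frac13$ and $\Lambda_+\ge8(m_2+1)\|h_+\|^2$;*
- *(ii) $s^2,c^2\le\frac23$, and $\Lambda_\pm>\pm8(m_2-m_1)\|h_\pm\|^2$ whenever $h_\pm\ne0$.*

*Then $J$ has at least $\dim U-\dim U_0$ eigenvalues in $(0,\delta)$ on $\mathcal V$. Moreover $U_0$ restricts injectively into $\ker J$, and for $h\in U_0$ the function $\chi$ is a first spherical harmonic on every curvature sphere.*

*Proof.* By (2), $Jh=8(f_++f_-)+12(cg_++sg_-)$. Hence $\Psi(h)=\delta\langle Jh,h\rangle-\|Jh\|^2$ equals
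$$\begin{aligned}&8(\delta c^2-8)\big(\|f_+\|^2+\langle f_+,f_-\rangle\big)+12(\delta-12)c^2\|g_+\|^2\\ +{}&8(\delta s^2-8)\big(\|f_-\|^2+\langle f_+,f_-\rangle\big)+12(\delta-12)s^2\|g_-\|^2.\end{aligned}$$

Since $M_+$ is minimal, $\Delta_{S^{n+1}}h-\Delta_{M_+}h$ on $M_+$ is $m_1+1$ times the mean of $h''_0=8(f_--f_+)-4g_+$ over the normal spheres. Pair this with $h_+$ and use $4(n+4)=8(m_1+m_2+2)$. We obtain
$$\langle f_+,f_-\rangle=-\tfrac12\|g_+\|^2+\frac{\Lambda_+-8(m_2+1)\|h_+\|^2}{8(m_1+1)},$$
and symmetrically at $M_-$.

In case (i), $\langle f_+,f_-\rangle\ge-\frac12\|g_+\|^2$. Since $\delta>16$ and $12(\delta-12)c^2>4(\delta-16)$, we get $\Psi>0$ on $U\setminus U_0$.

In case (ii), $\|f_\pm\|^2+\langle f_+,f_-\rangle+\frac32\|g_\pm\|^2>0$ whenever $h_\pm\ne0$. Since $(\delta-12)c^2\ge\delta c^2-8$, and likewise for $s$, again $\Psi>0$ on $U\setminus U_0$.

The positive index of $\Psi$ on the smooth elements of $\mathcal V$ is the number of eigenvalues in $(0,\delta)$. This proves the first claim.

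For $h\in U_0$ we have $h|_M=sc\chi$ and $Jh=0$. At $\theta=-j\pi/4$ we have $\pm2\chi(x)=dh(\gamma_x'(\theta))$, which is linear in the unit normal $\gamma'_x(\theta)$ of the focal manifold. ∎

## 4. The cases $(2,2)$ and $(4,5)$

Let $\mathcal V$ be the space of even functions of mean zero. Let $U$ consist of those $h\in\mathcal Y_4$ with mean zero on every $M_\theta$. A complement of $U$ in $\mathcal Y_4$ is spanned by the harmonic part of $F$, so $\operatorname{rk}_5\mathcal V\le\dim\mathcal Y_2+\dim U$.

Condition (ii) of Lemma 4 holds. For $(2,2)$ this is immediate. For $(4,5)$ we need $\lambda_1(M_+)>8$. By [TY, Theorem 1.3], a focal manifold of dimension at least $\frac23n+1$ has $\lambda_1$ equal to its dimension, which here is $14$.

Lemmas 1(a), 2(b) and 4 now show that the even index is exactly $\binom{N+1}2$ and that the even Jacobi fields are exactly $U_0|_M$. We show that they are Killing functions.

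Here $M=K\cdot x$ is a principal orbit of an isotropy representation $\mathfrak p$: either $SO(5)$ on $\mathfrak{so}(5)$, or $U(5)$ on $\Lambda^2\mathbb C^5$. Its Cartan subspace is $\mathfrak a=\operatorname{span}(x,\nu)$ and its Weyl group is $W$. The Lie algebra $\mathfrak k$ is the orthogonal sum of $\mathfrak k_x$ and the restricted root spaces.

For $X$ in a root space, the curve $e^{tX}x$ stays in a curvature sphere, and $X^2x$ is a multiple of the radius vector of that sphere at $x$. By Lemma 4, $(X^2\chi)(x)=c_X\chi(x)$, with $c_X$ independent of $\chi$. So the Casimir operator of $K$ is a scalar on $U_0$.

By Frobenius reciprocity, the multiplicity of an irreducible module $V$ in $U_0\otimes\mathbb C$ is at most that of the sign character of $W$ in $(V^*)^{K_x}$. The Killing functions lie in $U_0|_M$, and they form a module isomorphic to the one generated by $x\wedge\nu$ in $\Lambda^2\mathfrak p\ominus\mathfrak k$. We label modules by their highest weight plus the half-sum of positive roots.

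*Case $(2,2)$.* The Killing module has label $(\frac72,\frac32)$. The only solution of $a^2+b^2=58$ in integers $a>b>0$ is $(7,3)$, so no other module has the same Casimir value. The zero weight space of $\Lambda^2\mathfrak p_{\mathbb C}$ is spanned by $x\wedge\nu$ and the four vectors $E_\alpha\wedge E_{-\alpha}$. On the latter, $-1\in W$ acts by $-1$. So the sign character occurs once.

*Case $(4,5)$.* Put $A=\Lambda^2\mathbb C^5$. The vector $x\wedge \nu$ has nonzero components in $\Lambda^2A$, $\Lambda^2A^*$ and $A\otimes A^*$. So the Killing module has three summands, with labels
$$(4,2,1,-1,-2),\qquad(2,1,-1,-2,-4),\qquad(3,2,0,-2,-3).$$
These are the only strictly decreasing integer $5$-tuples whose squares sum to $26$.

Under $K_x=SU(2)^2\times U(1)$, the module $A$ is the sum of $\mathfrak a_{\mathbb C}$, of $\mathbb C^2\otimes\mathbb C^2$, and of two inequivalent two-dimensional modules of $U(1)$-weight one. So $(\Lambda^2A)^{K_x}$ is one-dimensional. The space $(A\otimes A^*)^{K_x}$ is spanned by $\operatorname{End}\mathfrak a_{\mathbb C}$ and three projections. The projections are fixed by the Weyl reflection $\operatorname{diag}(-1,1,1,1,1)$, and the sign character occurs once in $\operatorname{End}\mathfrak a_{\mathbb C}$.

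In both cases $U_0|_M$ therefore equals the Killing module. With Corollary 3, this proves the Theorem for $(2,2)$ and $(4,5)$.

## 5. Pluriharmonic separation of variables

From now on $M$ is of Clifford type. Thus $P_0,\dots,P_m$ are symmetric operators on $E=\mathbb R^N=\mathbb R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}$, and
$$q(x)=(\langle P_ix,x\rangle)_{i=0}^m,\qquad F=|x|^4-2|q|^2,\qquad (m_1,m_2)=(m,\ l-m-1).$$
By [FKM, 4.3], the families $(2,1),(5,2),(6,1)$ are congruent to $(1,2),(2,5),(1,6)$, so we omit them. The only other pairs with $m_2<m$ are $(4,3),(8,7),(9,6)$. Hence
$$\tau\le\tfrac32,\qquad m_2\ge m-3,\quad\text{with } m_2=m-3\text{ only for }(9,6).\tag{5}$$

Write $P_v=\sum v_iP_i$. The map $\Phi(t,v)=t+P_v$ is a representation of the rank two Jordan algebra $\mathbb R\oplus\mathbb R^{m+1}$, with quadratic map $Q=(|x|^2,q)$. As in [Cl], a polynomial $h$ is *pluriharmonic* if $h\circ\Phi(y)$ is harmonic for all $y$. Equivalently, $\Delta h=0$ and $\operatorname{tr}(P_i\operatorname{Hess}h)=0$ for all $i$.

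Let $\mathcal H_k$ be the space of pluriharmonic forms of degree $k$. It is stable under all $\Phi(y)$, under $K=\operatorname{Spin}(m+1)$, and under the operators $B_v=\langle P_vx,\nabla\rangle$. The $B_v$ generate an action of $\mathfrak g=\mathfrak{so}(m+1,1)$.

For $u\in S^m$, split $x=x_++x_-$ according to the eigenspaces $E_\pm$ of $P_u$. On polynomials of bidegree $(a,b)$ in $(x_+,x_-)$, the operator $B_u$ acts by $a-b$. Below, $e$ runs over an orthonormal basis of $u^\perp$.

We have $M_+=Q^{-1}(1,0)$. The map
$$(u,\xi)\mapsto(\cos\theta+\sin\theta\,P_u)\xi\tag{6}$$
identifies $S^m\times M_+$ with $M_\theta$, and the volume element is a product. At the image point, $q=u\sin2\theta$. Define $\mathcal V_k=L^2(S^m)\otimes\mathcal H_k|_{M_+}\subset L^2(M)$.

**Lemma 5.** *$L^2(M)$ is the orthogonal sum of the $\mathcal V_k$. Moreover $\operatorname{rk}_5\mathcal V_4\le\dim\mathcal H_4$, and $\operatorname{rk}_4\mathcal V_k=0$ for $k\ge5$.*

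*Proof.* For the Fischer inner product, $\bigoplus\mathcal H_k$ is the orthogonal complement of the ideal generated by the components of $Q$. So every polynomial is a sum of pluriharmonic ones multiplied by polynomials in $Q$. This gives density.

Let $h\in\mathcal H_k$ and $\tilde h\in\mathcal H_{k'}$ with $k\ne k'$. For $\Phi(y)>0$, substitute $x\mapsto\Phi(y)^{-1/2}x$, as in the proof of the Hecke formula in [Cl]. Orthogonality of spherical harmonics gives
$$\int_Ee^{-\langle\Phi(y)x,x\rangle/2}\,h\tilde h\,dx=0 .$$
So the pushforward of $h\tilde h\,dx$ by $Q$ has zero Laplace transform, and it vanishes. Its density at the regular value $(1,0)$ is a positive multiple of $\int_{M_+}h\tilde h$. This gives orthogonality.

Finally, a form of degree $d$ has components only in those $\mathcal V_k$ with $k\le d$ and $k\equiv d \pmod 2$. Its component in $\mathcal V_d$ comes from $\mathcal H_d$. The rank bounds follow. ∎

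Since $\mathcal H_k$ is stable under the operators in (6), the smooth elements of $\mathcal V_k$ are the functions
$$f(x)=\phi(u(x))(x),\qquad u(x)=q(x)/|q(x)|,\qquad \phi\in C^\infty(S^m,\mathcal H_k).$$

**Proposition 6.** *The map $\phi\mapsto f$ intertwines $L$ with*
$$\mathcal L=nk-\frac4{s^2}\Big(\Delta_{S^m}+s\sum_eB_e\partial_e\Big)+V,\qquad V=\frac{2a(a-1)}{1+s}+\frac{2b(b-1)}{1-s},\tag{7}$$
*where $a,b=(k\pm B_u)/2$.*

*Proof.* The formula for $f$ defines a homogeneous function of degree $k$ near $M$. We have $\Delta q_i=0$ and $\langle\nabla q_i,\nabla q_j\rangle=4|x|^2\delta_{ij}$. So on $M$, $\Delta_Ef$ corresponds to $\frac4{s^2}\Delta_{S^m}\phi+\frac4s\sum B_e\partial_e\phi$.

Since $\nu=(P_ux-sx)/c$, the normal plane of $M$ in $E$ is spanned by $x_+$ and $x_-$. Along this plane $u$ is locally constant, and $|x_\pm|^2=(1\pm s)/2$. So the trace of $\operatorname{Hess}f$ on the plane corresponds to $V\phi$. The mean curvature vector of $M$ in $E$ is $-nx$, which gives the term $nk$. ∎

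The operator $\mathcal L$ commutes with $K$, and each $K$-type occurs finitely often in $C^\infty(S^m,\mathcal H_k)$. So $\mathcal V_k$ is spanned by eigenfunctions. Each eigenspace of $L$ in $\mathcal V_k$ is the image of the corresponding generalized eigenspace of $\mathcal L$. Upper bounds on multiplicities thus pass from $\mathcal L$ to $L$, whether or not $\phi\mapsto f$ is injective.

By Lemmas 2(a) and 5, $J>0$ on $\mathcal V_k$ for $k\ge5$. On $\mathcal V_0$ the eigenvalues of $L$ are $\frac{2n}m\,j(j+m-1)$, $j\ge0$. So there $J$ has $m+2$ negative eigenvalues and no kernel.

We shall use the following consequence of highest weight theory. A finite-dimensional complex $\mathfrak g$-module on which $B_u$ has eigenvalues in $\{0,\pm2\}$ is a sum of trivial modules and of irreducible summands of
$$\Lambda^{r+1}\mathbb C^{m+2}=\Lambda^{r+1}\mathbb C^{m+1}\oplus\Lambda^r\mathbb C^{m+1},\qquad B_v(\alpha,\beta)=2(v\wedge\beta,\ \iota_v\alpha),\qquad 0\le r\le m.\tag{8}$$
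Put $w=m-2r$. The module (8) is irreducible unless $w=0$. In that case it has two summands, which are interchanged by a reflection of $\mathbb R^{m+1}$.

## 6. Degree two

**Proposition 7.** *On $\mathcal V_2$, the operator $J$ has at most $\dim\mathcal H_2=\binom{N+1}2-m-2$ negative eigenvalues, and its kernel consists of Killing functions.*

*Proof.* By (7), $\frac{s^2}4J$ corresponds to
$$T=-\Delta_{S^m}-m-s\sum_eB_e\partial_e+\frac\tau4(B_u^2-2sB_u).$$
We claim that, on functions with values in a trivial module or a module (8):

- the number of negative eigenvalues of $T$, with algebraic multiplicity, is the dimension of the module;
- the generalized kernel consists of linear functions $\phi$ with $B_u\phi(u)=0$.

For a trivial module this is clear. When $w=0$ the two summands have the same spectrum, so the claim passes to each of them.

Write $\phi=(\alpha_T+u\wedge\alpha_N,\ \beta_T+u\wedge\beta_N)$, where the four components are differential forms on $S^m$. For a pair $(\alpha_T,\alpha_N)$ of degrees $(p,p-1)$, the ordinary derivative is
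$$\partial_e(\alpha_T,\alpha_N)=(\nabla_e\alpha_T+e\wedge\alpha_N,\ \nabla_e\alpha_N-\iota_e\alpha_T).$$
The Hodge Laplacian on $p$-forms is $\Delta_H=\nabla^*\nabla+p(m-p)$. Hence $-\Delta_{S^m}$ sends $(\alpha_T,\alpha_N)$ to
$$\big((\Delta_H-p(m-p-1))\alpha_T-2d\alpha_N,\ \ (\Delta_H-(p-2)(m-p+1))\alpha_N-2d^*\alpha_T\big).$$
Likewise, $\frac12\sum B_e\partial_e$ sends $(\alpha_T,\alpha_N,\beta_T,\beta_N)$ to
$$\big(d\beta_T,\ \ r\beta_T-d\beta_N,\ \ (m-r)\alpha_N-d^*\alpha_T,\ \ d^*\alpha_N\big).$$

By the Hodge decomposition, the space splits into invariant blocks of the two types below, and their duals. The dual blocks are the images of these two types under the star isomorphism $\Lambda^{m-r+1}\mathbb C^{m+2}\cong\Lambda^{r+1}\mathbb C^{m+2}$.

*Type I: only $\alpha_T$ is nonzero, and it is coclosed.* Here $B_u\phi=0$ and $T=-\Delta_{S^m}-m$. No nonzero constant $\phi$ occurs, since (8) has no $\mathfrak g$-fixed vector. So $T\ge0$, and its kernel consists of linear functions.

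*Type II: $(\alpha_T,\alpha_N,\beta_T,\beta_N)=(z_1d\omega,z_2\omega,z_3\omega,0)$.* Here $\omega$ is a coexact eigenform of degree $r<m$, or the volume form if $r=m$. Its eigenvalue is
$$\mu=(j+r)(j+m-r-1),\qquad j\ge1,$$
with only $j=1$ when $r=m$. The multiplicity for $j=1$ is $\binom{m+1}{r+1}$ [IT]. With $\vartheta=(j-1)(j+m)$, the matrix of $T$ is
$$\begin{pmatrix}\vartheta-w+2&-2&-2s\\-2\mu&\vartheta+w+\tau&-s(m-w+\tau)\\2s\mu&-s(m+w+\tau)&\vartheta+\tau\end{pmatrix}.$$
If $r=m$, the first row and column are deleted. Using $\tau c^2=s^2$, the $3\times3$ determinant is
$$\begin{aligned}D(\vartheta)={}&c^2\big(\vartheta+\tau(1+w)\big)\big[(\vartheta-w+2)(\vartheta+w)-4\mu\big]\\&+s^2(\vartheta-w+2)\big[\vartheta^2+\vartheta-m^2+\tau(2\vartheta+w+1-2m)\big].\end{aligned}$$

Let $j\ge2$, so that $w\ge2-m$. Keep $\mu$ fixed and take any $\vartheta\ge(j-1)(j+m)$. Then $\vartheta\ge m+2j-2$. Since $4\mu=(m+2j-w)(m+2j+w-2)$, the first square bracket is nonnegative. By (5), $\tau(m-3)\le m$, so $\vartheta+\tau(1+w)>0$. The second square bracket is at least $5m+6+\tau(7-m)>0$. Thus $D(\vartheta)>0$ for all such $\vartheta$, and the block has no eigenvalue in $(-\infty,0]$.

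Let $j=1$. Then
$$D(0)=s^2m\Big[-(3m+2+2w)+\frac{(w-2)(2m-1-w)}{m_2}\Big]<0 .$$
Indeed, the fraction is nonpositive for $w\le2$, and is less than $m^2/m_2\le3m/2$ for $w>2$. The trace is $2+2\tau>0$. So the block has exactly one eigenvalue in $(-\infty,0]$, and it is negative. The same holds for $r=m$, where the determinant is $D(0)/(m+2)$.

Including the dual blocks, there are $\binom{m+1}{r+1}+\binom{m+1}{r}$ negative eigenvalues. This proves the claim, and hence the bound on the index.

A Jacobi field in $\mathcal V_2$ therefore has the form $\langle A_ux,x\rangle$, where $A_u=\sum u_iA_i$ is symmetric and $P_uA_u+A_uP_u=0$ for all $u$. Then $P_i\mapsto A_i$ extends to a derivation from the Clifford algebra to $\operatorname{End}E$. The algebra is semisimple, so $A_i=[P_i,Z]$ for some $Z$. We may replace $Z$ by its skew part. Then
$$\langle A_ux,x\rangle=2\langle Zx,P_ux\rangle=2c\langle Zx,\nu\rangle .\qquad∎$$

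## 7. Degree four

Fix $u$. Put $B_e^\pm=\langle P_ex_\pm,\nabla\rangle$ and $C_\pm=\sum_e(B_e^\pm)^2$. In the coordinates (6), a leaf of $L_1$ is obtained by fixing $u$ and $\xi_-$. The vector $\xi_+$ then runs over a sphere in the orthogonal complement of the vectors $P_e\xi_-$ in $E_+$. The leaves of $L_3$ are described symmetrically.

A pluriharmonic polynomial $g$ of bidegree $(a,b)$ is harmonic in $x_+$ and in $x_-$ separately. Since $|\xi_+|=|\xi_-|$, it follows that on $M_+$
$$L_1g=a(a+m_2-1)g+C_-g,\qquad L_3g=b(b+m_2-1)g+C_+g.\tag{9}$$

**Proposition 8.** *$J>0$ on $\mathcal V_4$.*

*Proof.* **Case A: $m\ge3$, or $(m,m_2)=(2,3),(2,5)$.** The vectors $P_i\xi$ form an orthonormal normal frame of $M_+$ in the sphere. Also $\operatorname{Hess}h(P_ix,P_ix)=(B_i^2-k)h$ for $h\in\mathcal H_k$. Hence
$$-\Delta_{M_+}h=k(k+2m_2-2)h+\sum_{i=0}^mB_i^2h .$$
The $B_i$ are symmetric for the Fischer inner product. So the eigenvalues on $\mathcal H_4|_{M_+}$ are at least $8(m_2+1)$. Also $c^2\ge2/5$ by (5). Thus Lemma 4(i) applies with $U=\mathcal H_4$. With Lemmas 2(b) and 5, it shows that $J\ge0$ on $\mathcal V_4$, with kernel $U_0|_M$.

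Suppose $0\ne h\in U_0$. Let $\mathcal N\subset\mathcal H_4$ consist of the polynomials that vanish on the cone $\{|q|=|x|^2\}$ over $M_-$. Then $h\in\mathcal N$. The cone is preserved by the flows of the $B_v$, and it contains $E_\pm$. So $\mathcal N$ is a $\mathfrak g$-module without bidegrees $(4,0)$ and $(0,4)$. Its nontrivial summands therefore come from (8).

The vectors of $B_u$-weight $\pm2$ in (8) are $(u\wedge\omega,\pm\omega)$ with $\omega\in\Lambda^r(u^\perp)$. Applying $\sum_eB_e^2$ to them gives
$$C_\mp(u\wedge\omega,\pm\omega)=-2w\,(u\wedge\omega,\mp\omega).$$
So the eigenvalues of $C_+C_-$ in bidegree $(3,1)$ of $\mathcal N$ are the numbers $4w^2$.

Choose $u$ with $\chi(u,\cdot)\ne0$. By (4) and (6), the $(3,1)$-component of $h$ restricts to $\chi/2$ on $M_+$. By Lemma 4, $L_1\chi=L_3\chi=m_2\chi$. Suppose $g\in\mathcal N$ has bidegree $(3,1)$ and restricts to $\lambda\chi$. Then (9) shows that $C_-g$ restricts to $-(2m_2+6)\lambda\chi$, and that $C_+C_-g$ restricts to $(2m_2+6)^2\lambda\chi$. So $(2m_2+6)^2$ is an eigenvalue of $C_+C_-$, and some summand has $|w|=m_2+3$.

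By (5), this forces $(m,m_2)=(9,6)$ and $r\in\{0,9\}$. Such a summand contains a nonzero $K$-invariant polynomial. But in this family $K=\operatorname{Spin}(10)$ is transitive on each $M_\theta$ [EH]. So this polynomial lies in $\mathcal V_0\cap\mathcal V_4=0$ on each $M_\theta$, a contradiction.

**Case B: $m=1$ and $m_2\ge3$, or $m=2$ and $m_2\ge7$.** Here $s\le\frac12$, so $V\ge8$ in (7). Regard $\phi$ as taking values in $E^{\otimes4}$. Let $A=(1+sP_u)^{\otimes4}$, which is positive and commutes with $V$. Let $R_e$ be $P_eP_u$ acting as a derivation. A computation in each tensor factor gives
$$\partial_eA-sB_eA=-\frac{s^2}cA^{1/2}R_eA^{1/2}.$$
Integrating by parts and completing the square, we obtain
$$\int_{S^m}\langle(\mathcal L-4n)\phi,A\phi\rangle\ge\int_{S^m}\Big(8|A^{1/2}\phi|^2-\tau\sum_e|R_eA^{1/2}\phi|^2\Big).$$
If $m=1$, then $-R_e^2\le16$ and $\tau\le\frac13$. If $m=2$, then $-\sum R_e^2$ is bounded by the Casimir value $4j(j+1)\le24$ of $\operatorname{Spin}(3)$, and $\tau\le\frac27$. In both cases every real eigenvalue of $\mathcal L$ exceeds $4n$.

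Since $m_2$ is odd when $m=2$, only $(1,1)$ and $(1,2)$ remain. They are treated in the next section. ∎

## 8. The cases $(1,1)$, $(1,2)$ and $(1,3)$

Let $m=1$. Then $E=\mathbb R^2\otimes\mathbb R^l$, and $(B_u,B_e^+,B_e^-)$ is an $\mathfrak{sl}_2$-triple. Write $u=(\cos\varphi,\sin\varphi)$ and $R=B_e^+-B_e^-=\langle P_1P_0x,\nabla\rangle$. In the coordinates (6), $K$ is generated by $2\partial_\varphi+R$, and
$$L_0=-\partial_\varphi^2,\qquad L_2=-(\partial_\varphi+R)^2 .$$

Let $V_p\subset\mathcal H_k\otimes\mathbb C$ be an irreducible $\mathfrak{sl}_2$-module of dimension $p+1$, and put $\kappa=k+m_2-1$. By (9), on $V_p$ we have
$$2(L_1+L_3)=k(k+2m_2-2)+p(p+2)+2R^2,\qquad L_1-L_3=\kappa B_u+\tfrac14[R^2,B_u].$$
Fix the weight $2\partial_\varphi+R=i\omega$, where $\omega\equiv k\pmod 2$. Use a basis of $V_p$ in which $R=i\rho$, for $\rho=-p,-p+2,\dots,p$. By (1), $c^2J$ is tridiagonal, with diagonal entries
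$$d_\rho=m_2(\omega-c\rho)^2-(1+s^2)\rho^2+p(p+2)+k(k-2)+2m_2(k-4).$$
The product of the two entries joining $\rho=t-1$ and $\rho=t+1$ is
$$e_t=s^2(\kappa^2-t^2)\big((p+1)^2-t^2\big)>0 .$$

Restriction of $\mathcal H_k$ to $M_+$ is injective here. Indeed, for $k\le4$ (all we need), the $O(l)$-isotypic components of $\mathcal H_k\otimes\mathbb C$ have the form $[\lambda]\otimes V_p$ with $[\lambda]$ irreducible [KV]. The kernel is stable under $O(l)$, $R$ and $L_1-L_3$, and the last two generate $\operatorname{End}V_p$. So the kernel is $\mathfrak g$-stable, and by (6) its elements vanish identically.

**Degree $k=4$, for $m_2\le2$.** Here $d_\rho\ge8+p(p+2)-\frac32\rho^2$.

- For $p=0$ the only entry is positive.
- For $p=2$ the diagonal is at least $(10,16,10)$, and $e_{\pm1}\le64$. The Schur complement at the centre is at least $16-128/10>0$.
- For $p=4$ the diagonal is at least $(8,26,32,26,8)$, with $e_{\pm3}\le256/3$ and $e_{\pm1}\le192$. The successive Schur complements are at least $46/3$ and $32-1152/46>0$.

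This completes the proof of Proposition 8.

**Degree $k=1$.** The eigenvalues are $m_2\big(\omega^2-5\pm2\sqrt{c^2\omega^2+s^2}\big)$, each with multiplicity $l$. Both are negative for $|\omega|=1$, one is negative for $|\omega|=3$, and all others are positive. This gives $3N$ negative eigenvalues.

**Degree $k=3$.** We have $\mathcal H_3\otimes\mathbb C=([3]\otimes V_3)\oplus([2,1]\otimes V_1)$, where $\dim[3]=\binom{l+2}3-l$ and $\dim[2,1]=l(l^2-4)/3$.

Apply Lemma 2(a) to the isotypic components of $O(l)\times K$ in $\mathcal V_3\otimes\mathbb C$. It shows that the tridiagonal matrix has at most one nonpositive eigenvalue if $|\omega|\le p$, and none otherwise. So the sign of the determinant decides.

For $p=1$ and $|\omega|=1$, the determinant is $-4m_2^2$. For $p=3$ it is $(d_3d_1-e_2)(d_{-1}d_{-3}-e_2)-e_0d_3d_{-3}$, with the following values.

| $m_2$ | $\omega=\pm1$ | $\omega=\pm3$ | resulting odd index of $M$ |
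|---|---|---|---|
| $1$ | $1232$ | $20304$ | $18+2\cdot5=28$ |
| $2$ | $256$ | $33536/3$ | $24+2\cdot16=56$ |
| $3$ | $-11664$ | $-182736$ | $30+2\cdot35+4\cdot30=220$ |

No determinant vanishes, so there is no nonzero odd Jacobi field.

## 9. Proof of the Theorem

Section 4 covers the two hypersurfaces that are not of Clifford type.

In the Clifford case, Section 5 and Propositions 7 and 8 show that the even index is at most $\binom{N+1}2$, and that every even Jacobi field is a Killing function. By Lemma 1(a), the even index equals $\binom{N+1}2$.

By Corollary 3 and Section 8, there is no nonzero odd Jacobi field. The odd index is $28$ for $n=4$, is $56$ for $n=6$, and is $\binom{N+2}3$ for $n\ge8$. The totals are $21+28=49$, $36+56=92$, and
$$\binom{N+1}2+\binom{N+2}3=\frac{(n+2)(n+3)(n+7)}6 .\qquad∎$$
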